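\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\tilde O}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{^{\rm id}}
\newcommand{\di}{^{\rm di}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Higher Order MSE Expansion\\ for M-estimators on Shrinking Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a location M-estimator with bounded monotone influence curve $\psi$, Ruckdeschel (2010) expanded the maximal mean squared error over thinned out contamination neighborhoods of radius $r/\sqrt n$ as
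\[
\sup n\,{\rm MSE}=r^2\sup\psi^2+\E\psi^2+\tfrac r{\sqrt n}A_1+\tfrac1nA_2+o(\tfrac1n),
\]
and described contaminations that attain it. His proof uses a uniform two-term Edgeworth expansion and computer algebra. We give a proof that needs neither. The standardized score sum at $t$ is compared with the same sum at $0$ instead of with a normal law. The estimating equation then becomes a cubic in a single sample mean, and $A_1$, $A_2$ follow by hand from four moments of that mean and one Gaussian integral. We also correct the statement: it fails for some asymmetric $\psi$ whose breakdown point is a Liouville number, and we determine exactly when it holds.

\medskip\noindent
\textbf{Keywords:} higher order asymptotics, location M-estimator, shrinking neighborhood, breakdown point.\quad
\textbf{MSC:} 62F35, 62F12.
\end{abstract}

\section{Motivation/introduction}

First order theory gives $r^2\sup\psi^2+\E\psi^2$ as the maximal risk on shrinking neighborhoods of an estimator with influence curve $\psi$; see Rieder \cite{Ri94}. For location M-estimators, Ruckdeschel \cite[Thm.~3.5]{Ru10a} found the next two terms. Several intermediate expressions in his derivation are too long to print and are left to a {\tt MAPLE} script. Our aim is a proof in which every line can be checked by hand.

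\subsection{Setup: one-dimensional location}

The ideal distribution $F$ has finite Fisher information of location. Thus it has an absolutely continuous density $f$, and $\Lambda_f=-f'/f\in L_2(F)$. By equivariance the true location is taken to be $0$. An \emph{influence curve} is a function $\psi\in L_2(F)$ with $\E\psi=0$ and $\E\psi\Lambda_f=1$ under $F$.

\paragraph{Shrinking neighborhoods}
Fix $r>0$, let $n>r^2$, and put $p=r/\sqrt n$. We observe
\begin{equation}\label{model}
X_i=(1-U_i)X_i\id+U_iX_i\di,\qquad i=1,\dots,n .
\end{equation}
The three vectors $X\id$, $U$, $X\di$ are independent. The $X_i\id$ are i.i.d.\ $F$, the $U_i$ are i.i.d.\ ${\rm Bin}(1,p)$, and $X\di$ has an arbitrary law $P_n\di$ on $\R^n$. The number of contaminated observations is $K=\sum_iU_i$. Our results are the same if only product measures $P_n\di$ are admitted, since Dirac measures turn out to be least favorable.

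\subsection{M-estimators for location}

Let $\psi$ be a bounded nondecreasing influence curve, and write
\[
\psi_t(x)=\psi(x-t),\qquad \check b=\inf\psi<0,\qquad \hat b=\sup\psi>0,\qquad b=\sup|\psi| .
\]
As in Huber \cite{Hu81}, an M-estimator is any statistic $S_n$ lying between
\[
S_n^*=\sup\Big\{t:\sum_i\psi_t(X_i)>0\Big\}\quad\text{and}\quad
S_n^{**}=\inf\Big\{t:\sum_i\psi_t(X_i)<0\Big\}.
\]
In particular,
\begin{equation}\label{switch}
\sum_i\psi_t(X_i)>0\ \Rightarrow\ S_n\ge t,\qquad\qquad
\sum_i\psi_t(X_i)<0\ \Rightarrow\ S_n\le t .
\end{equation}

\subsection{Organization of this paper and description of the results}

Section~\ref{modsec} defines the thinned out neighborhoods. Section~\ref{mainsec} states the expansion and the least favorable contaminations, and lists three corrections to the statement in \cite{Ru10a}. Two of them are slips. The third is a missing condition (B), which is automatic if $\hat b=-\check b$ or if $\psi$ attains its bounds. Section~\ref{relsec} compares our argument with earlier ones. Section~\ref{ramsec} shows that (B) is necessary, so that the theorem is proved here for every $F$, $\psi$ and $r$ for which it is true. The proofs are in Appendix~\ref{proofsec}, which opens with an outline. Two auxiliary lemmas are proved in Appendix~\ref{auxsec}. The only results we quote are Hoeffding's inequality and Fourier inversion.

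\section{Modification of the shrinking neighborhood setup}\label{modsec}

Under \eqref{model} the estimator can be made to break down with positive probability, so its maximal MSE is infinite. The remedy in \cite{Ru10a} is to keep the fraction $K/n$ below the breakdown point $\varepsilon_0$. Put
\begin{equation}\label{eps0}
\varepsilon_0=\frac{\min(-\check b,\hat b)}{\hat b-\check b},\qquad \bar k_n=\lceil\varepsilon_0n\rceil-1 .
\end{equation}
The neighborhood $\tilde{\mathcal Q}_n(r;\varepsilon_0)$ consists of the conditional laws $Q_n$ of $(X_i)_{i\le n}$ given $K\le\bar k_n$, and the risk is
\[
R_n(S_n,r;\varepsilon_0)=\sup\big\{n\E_{Q_n}S_n^2:\ Q_n\in\tilde{\mathcal Q}_n(r;\varepsilon_0)\big\}.
\]
The last admitted value $K=\bar k_n$ can be very close to breakdown. To measure its effect, let $w_n(k)$ be the supremum of $\max(|S_n^*|,|S_n^{**}|)$ over all samples in $\R^n$ with at most $k$ nonzero entries.

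\section{Main Theorem}\label{mainsec}

\paragraph{Notation}
For $X\sim F$, let $L(t)$, $V(t)$, $\rho(t)$, $\kappa(t)$ and $g_t$ be the mean, standard deviation, skewness, excess kurtosis and characteristic function of $\psi_t(X)$. For some $\gamma>1$, choose $\check y_n$, $\hat y_n$ with $\psi(\check y_n)=\check b+o(n^{-\gamma})$ and $\psi(\hat y_n)=\hat b+o(n^{-\gamma})$. For constants $k_1>1$ and $k_2>2$, put
\[
K_1=\lceil k_1r\sqrt n\,\rceil,\qquad \tau'=b\sqrt{k_2\log(n)/n}.
\]

\begin{Def}\label{conc}
The sequence $(P_n\di)$ is \emph{concentrated on the left}, respectively \emph{on the right}, if
\[
\Pr\big(X_i\di\le\check y_n-\tau'\ \text{for all }i\in I\big),\quad\text{respectively}\quad
\Pr\big(X_i\di>\hat y_n+\tau'\ \text{for all }i\in I\big),
\]
is $1-o(n^{-1})$ uniformly over index sets $I$ with $|I|\le K_1$.
\end{Def}

These are the two concentration conditions of \cite[Thm.~3.5(b)]{Ru10a}.

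\paragraph{General assumptions}
\begin{itemize}
\item[(bmi)] $\psi$ is a bounded monotone influence curve.
\item[(D)] For some $\delta\in(0,1]$, as $t\to0$,
\begin{align*}
L(t)&=l_1t+\tfrac12l_2t^2+\tfrac16l_3t^3+O(|t|^{3+\delta}),&
\rho(t)&=\rho_0+\rho_1t+O(|t|^{1+\delta}),\\
V(t)&=v_0(1+\tilde v_1t+\tfrac12\tilde v_2t^2)+O(|t|^{2+\delta}),&
\kappa(t)&=\kappa_0+O(|t|^{\delta}).
\end{align*}
\item[(Vb)] For some $\delta\in(0,1]$, $V(t)=O(|t|^{-1-\delta})$ as $|t|\to\infty$.
\item[(C)] $\lim_{t_0\to0}\limsup_{s\to\infty}\sup_{|t|\le t_0}|g_t(s)|<1$.
\item[(B)] $n^2\Pr(K=\bar k_n)\,w_n(\bar k_n)^2\to0$.
\end{itemize}
The first four are the assumptions of \cite{Ru10a}. Since $L(t)=\int\psi(x)f(x+t)\,dx$, (bmi) gives $l_1=-1$. It also forces $\psi$ to be nondecreasing and $v_0$ to be positive.

\paragraph{Coefficients}
Put
\begin{align*}
c_1&=(3l_2+4\tilde v_1)v_0^2,\qquad c_2=\tfrac54l_2^2+\tfrac13l_3,\qquad
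c_3=\big(\tfrac{15}2l_2^2+2l_3+12l_2\tilde v_1+3\tilde v_2+3\tilde v_1^2\big)v_0^2,\\
c_4&=\big(\tfrac{15}4l_2^2+l_3+12l_2\tilde v_1+3\tilde v_2+9\tilde v_1^2\big)v_0^4
+\big((l_2+2\tilde v_1)\rho_0+\tfrac23\rho_1\big)v_0^3,
\end{align*}
and for $\beta\in\R$,
\begin{align*}
A_1(\beta)&=v_0^2+c_1\beta+\beta^2+(2\beta^2+l_2\beta^3)\,r^2,\\
A_2(\beta)&=c_4+\big(v_0^2+2c_1\beta+(5+c_3)\beta^2+3l_2\beta^3\big)r^2+\big(3\beta^2+3l_2\beta^3+c_2\beta^4\big)r^4,\\
\cR_n(\beta)&=r^2\beta^2+v_0^2+\tfrac r{\sqrt n}A_1(\beta)+\tfrac1nA_2(\beta).
\end{align*}

\begin{Thm}[Main Theorem]\label{main}
Assume {\rm(bmi)}, {\rm(D)}, {\rm(Vb)}, {\rm(C)} and {\rm(B)}, and let $S_n$ be any M-estimator to $\psi$.
\begin{itemize}
\item[(a)] The maximal risk is $\max\{\cR_n(\check b),\cR_n(\hat b)\}+o(n^{-1})$. That is,
\begin{equation}\label{mainres}
R_n(S_n,r;\varepsilon_0)=r^2b^2+v_0^2+\tfrac r{\sqrt n}A_1(\pm b)+\tfrac1nA_2(\pm b)+o(n^{-1}),
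\end{equation}
with $-$ $[+]$ if the left $[$right$]$ side is least favorable according to {\rm(c)}.
\item[(b)] If $(P_n\di)$ is concentrated on the left $[$right$]$, then $n\E_{Q_n}S_n^2$ equals $\cR_n(\check b)$ $[\cR_n(\hat b)]$ up to $o(n^{-1})$. Hence concentration on a least favorable side attains \eqref{mainres}.
\item[(c)] The left $[$right$]$ side is least favorable if $\hat b<-\check b$ $[\hat b>-\check b]$. For $\hat b=-\check b$, it is least favorable if $\tilde v_1<\nu_n$ $[\tilde v_1>\nu_n]$, where
\[
\nu_n=-\frac{l_2}4\Big(\frac{b^2}{v_0^2}(r^2+3)\Big(1+\frac r{\sqrt n}-\frac{2r^2}n\Big)+3\Big(1-\frac{b^2}{v_0^2}\Big)\Big),
\]
and if $\tilde v_1=\nu_n$ the two sides give the same risk up to $o(n^{-1})$.
\end{itemize}
\end{Thm}

\begin{Rem}\label{rem}
(a) Condition (B) is very weak. Let $\theta_n=\varepsilon_0n-\bar k_n\in(0,1]$. Lemma~\ref{det} gives $w_n(\bar k_n)\le C(n/\theta_n)^{1/\delta}$, while
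\[
\Pr(K=\bar k_n)\le2^np^{\bar k_n}=\exp\{-(\varepsilon_0/2+o(1))\,n\log n\}.
\]
So (B) holds as soon as $\theta_n\ge e^{-n}$ eventually. This covers every $\varepsilon_0$ that is not a Liouville number, in particular all rational values and the symmetric case $\varepsilon_0=1/2$. It also holds whenever $\psi$ attains $\check b$ and $\hat b$, because then $w_n(\bar k_n)$ is bounded. If the cut $\bar k_n$ is lowered by one, the proof needs no condition (B) at all.

(b) The ideal model $r=0$ is included in the proof as the case $K=0$.

(c) The absence of $\rho_0$ from $A_1$ and of $\kappa_0$ from $A_2$ arises in \cite{Ru10a} from a cancellation. Here these constants enter only through the third and fourth cumulants of a sample mean, which are $O(n^{-2})$ and $O(n^{-3})$.
\end{Rem}

\subsection{Cross-check with the printed statement}

The values $A_1(\pm b)$ and $A_2(\pm b)$ agree term by term with the coefficients in \cite[Thm.~3.5]{Ru10a}, and $\nu_n$ is the threshold given there. We do not use three hypotheses of that paper: monotonicity of $\Lambda_f$, its condition on the atoms of $\psi_t(X)$, and $k_2>\frac32+\frac3{2\delta}$. The corrections are as follows.
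\begin{enumerate}
\item Two expressions for $\varepsilon_0$ are equated in \cite[Sec.~2]{Ru10a}. The first is \eqref{eps0}. The second has $b$ in the numerator; for $\hat b\ne-\check b$ it exceeds the breakdown point and would make the risk infinite.
\item The printed theorem assigns $\tilde v_1>\nu_n$ to the left side. Its own formula for $A_1$ assigns it to the right, as one sees at once for $l_2=0$.
\item Condition (B) is missing, and the theorem is false without it; see Proposition~\ref{nec}.
\end{enumerate}

\section{Relations to other approaches}\label{relsec}

The only earlier proof we know is that of \cite{Ru10a}. The sequel \cite{Ru10c} quotes the theorem, and \cite{Ru10b} treats the median, for which (C) fails and $A_2$ is different. From \cite{Ru10a} we keep three ideas: conditioning on $K$, Hoeffding's inequality for the tails, and convexity as the reason why extreme contaminations are worst. The reduction \eqref{switch} to sums of independent variables is Huber's \cite{Hu64}.

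The proof in \cite{Ru10a} establishes a uniform two-term Edgeworth expansion, splits the range of $(t,K)$ into four regions, differentiates the expansion along a curve, and integrates a machine-generated polynomial of degree eight against the normal density. We use one truncation and one difference estimate, Lemma~\ref{comp}. In that difference the Edgeworth terms in $\rho_0$, $\rho_0^2$ and $\kappa_0$ never appear. The maximization also becomes short. It takes one monotonicity inequality and one chord inequality. These two settle points that \cite{Ru10a} passes over: the contribution of the contamination depends on $t$, and the worse side may depend on $K$.

Our tools are classical. The estimates of characteristic functions in Lemma~\ref{comp} are of the kind introduced by Cram\'er; see \cite[Ch.~VI]{Pe75}. Replacing a statistic, in law, by a polynomial in one random variable is the idea of Cornish and Fisher \cite{CF38}, whose variable is normal; ours is the sample mean of $\psi$ itself. Inverting the estimating equation as a series is standard for smooth scores \cite{BG78,RSU96,WN11}. It is not available here sample by sample, since $\psi$ may jump and the remainder is then much larger \cite{JS87}. We invert only after the comparison in law, when nothing but $L$ and $V$ has to be expanded. The crude bound by the extreme observations is in the spirit of the tail estimates in \cite{Ju81}.

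\section{Ramifications}\label{ramsec}

Condition (B) cannot be weakened, and it does not follow from the other assumptions.

\begin{Prop}\label{nec}
{\rm(a)} Assume {\rm(bmi)}, {\rm(D)}, {\rm(Vb)} and {\rm(C)}. If {\rm(B)} fails, then \eqref{mainres} fails for $S_n=S_n^*$ or for $S_n=S_n^{**}$.

{\rm(b)} For $F=\mathcal N(0,1)$ there is a smooth, strictly increasing $\psi$ satisfying {\rm(bmi)}, {\rm(D)}, {\rm(Vb)} and {\rm(C)} such that $\limsup_nR_n(S_n,r;\varepsilon_0)=\infty$ for every $r>0$.
\end{Prop}

\appendix
\section{Proofs}\label{proofsec}

\subsection{Proof of Theorem~\ref{main}}

\paragraph{Outline of the proof}
We condition on the contamination and clip $|S_n|$ at
\[
\tau=\log(n)/\sqrt n .
\]
Freezing the contaminated scores at $t=0$ can only increase the clipped risk. For frozen scores that risk is, up to $o(n^{-2})$, an explicit convex quartic (Lemma~\ref{key}). We bound the quartic by its chord and average over $K$.

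The symbols $\Pr$ and $\E$ refer to \eqref{model} without thinning. We write $\tO(n^{-c})$ for $O(n^{-c}\log^jn)$ with some fixed $j$, and call a quantity \emph{negligible} if it is $O(n^{-j})$ for all $j$. Throughout, $n$ is large, and bounds are uniform in the contamination, in $k\le K_1$ and in $|t|\le\tau$. After decreasing $\delta$, we may use one $\delta\le2(\gamma-1)$ in both (D) and (Vb).

\paragraph{Conditioning w.r.t.\ the contamination}
Fix $U$ and $X\di$ with $K=k\le K_1$, and put $m=n-k$. Then $m^{-1}\sum_i\psi_t(X_i)=a(t)+\bar\psi(t)$, where
\[
a(t)=\frac1m\sum_{U_i=1}\psi_t(X_i\di),\qquad \bar\psi(t)=\frac1m\sum_{U_i=0}\psi_t(X_i\id).
\]
The function $a$ is now deterministic and nonincreasing, and $|a|\le kb/m=O(n^{-1/2})$. For any function $a$ obeying this bound we have $a(t)+L(t)=-t+O(n^{-1/2})$. So Hoeffding's inequality \eqref{hoef} gives
\begin{equation}\label{tail}
\Pr\big\{t\,(a(t)+\bar\psi(t))\ge0\big\}\le\exp\big\{-m\,(|t|-Cn^{-1/2})_+^2/(2b^2)\big\}.
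\end{equation}

\paragraph{Clipping}
By \eqref{switch}, \eqref{tail} at $t=\pm\tau$, and \eqref{chern}, the event $N=\{K>K_1\}\cup\{|S_n|>\tau\}$ has negligible probability. Let $M=\max_i|X_i\id|$. The estimators $S_n^*$ and $S_n^{**}$ are equivariant and nondecreasing in each observation. Setting the ideal observations to $0$ therefore moves them by at most $M$. On $\{K\le\bar k_n\}$, Lemma~\ref{det} now gives
\[
|S_n|\le M+w_n(K)\le M+Cn^{1/\delta}+w_n(\bar k_n)\,\mathbf 1\{K=\bar k_n\}.
\]
The same lemma gives $\E M^{2+\delta}=O(n)$. By H\"older's inequality and (B), $\E[S_n^2;\,N,\,K\le\bar k_n]=o(n^{-2})$. As $\Pr(K>\bar k_n)$ is negligible too,
\begin{equation}\label{clip}
\E_{Q_n}S_n^2=e_n+o(n^{-2}),\qquad e_n:=\E[S_n^2\wedge\tau^2;\,K\le K_1].
\end{equation}
Assumptions (Vb) and (B) are not used again.

\paragraph{Freezing the contamination}
For a measurable function $a$ put
\[
J[a]=\int_{-\tau}^\tau2|t|\,\Pr\big\{t\,(a(t)+\bar\psi(t))\ge0\big\}\,dt,
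\]
and define $J^\circ[a]$ in the same way with $>$ in place of $\ge$. Writing the second moment as an integral of tail probabilities and using \eqref{switch}, we get
\begin{equation}\label{freeze}
J^\circ[a]\ \le\ \E[S_n^2\wedge\tau^2\mid U,X\di]\ \le\ J[a]\ \le\ J[a(0)].
\end{equation}
The last inequality holds because $t\,a(t)\le t\,a(0)$ for all $t$.

\paragraph{The conditional risk}

\begin{Lem}\label{key}
Let $\alpha=O(n^{-1/2})$ be a constant and $a(t)=\alpha+O(n^{-(3+\delta)/2})$ on $[-\tau,\tau]$. Then $J[a]$ and $J^\circ[a]$ both equal $P_m(\alpha)+\tO(n^{-2-\delta/2})$, where
\[
P_m(\alpha)=\alpha^2+\frac{v_0^2}m+l_2\alpha^3+\frac{c_1\alpha}m+c_2\alpha^4+\frac{c_3\alpha^2}m+\frac{c_4}{m^2}.
\]
\end{Lem}

\begin{proof}
\emph{Step 1: reduction to one random variable.}
Put $z=\bar\psi(0)$, $\sigma=v_0/\sqrt m$, $\varsigma=\operatorname{sign}t$, $\eta=n^{-3/2}$, and
\[
W_t=\sqrt m\,\frac{\bar\psi(t)-L(t)}{V(t)},\qquad
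x(t)=-\sqrt m\,\frac{a(t)+L(t)}{V(t)}=\frac{t-\alpha}\sigma+\tO(n^{-1/2}).
\]
The events in $J$ and $J^\circ$ are $\{\varsigma(W_t-x(t))\ge0\}$ and $\{\varsigma(W_t-x(t))>0\}$. Apply Lemma~\ref{comp} at $x=x(t)\pm\eta$, and recall that the variable $Z$ in that lemma satisfies $|Z|<\eta$. Up to $\tO(n^{-1-\delta/2})$, the probabilities of both events lie between the two numbers
\[
\Pr\{\varsigma(W_0-x(t))>\pm2\eta\}+\frac{\rho_1|t|}{6\sqrt m}\,\varphi''(x(t)),
\]
where $\varphi$ is the standard normal density. Integrate against $2|t|\,dt$ over $[-\tau,\tau]$. Since $\varphi''$ is Lipschitz and has Gaussian tails, the second summand contributes, up to $\tO(n^{-5/2})$,
\begin{equation}\label{skew}
\frac{\rho_1}{3\sqrt m}\int_\R t^2\varphi''\Big(\frac{t-\alpha}\sigma\Big)dt
=\frac{2\rho_1\sigma^3}{3\sqrt m}=\frac{2\rho_1v_0^3}{3m^2}.
\end{equation}
The first summand contributes $\E I_\pm$, where
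\[
I_\pm=\int_{-\tau}^\tau2|t|\,\mathbf 1\{\varsigma(W_0-x(t))>\pm2\eta\}\,dt .
\]
As $W_0=z/\sigma$, this depends on the data through $z$ alone.

\emph{Step 2: solving a cubic.}
Suppose $|z|\le\tau/2$, and put $y=\alpha+z$. By (D),
\[
\frac{V(t)}{\sqrt m}\,(W_0-x(t))=a(t)+L(t)+z\,\frac{V(t)}{v_0}=q(t)+\tO(n^{-(3+\delta)/2}),
\]
where
\[
q(t)=y-t+\tfrac12l_2t^2+\tfrac16l_3t^3+z\,(\tilde v_1t+\tfrac12\tilde v_2t^2).
\]
Define
\[
T=y(1+u_1+u_2),\qquad u_1=\tfrac12l_2y+\tilde v_1z,\qquad
u_2=(l_2y+\tilde v_1z)u_1+\tfrac16l_3y^2+\tfrac12\tilde v_2yz .
\]
In $q(T)$ the terms of degree at most three in $(y,z)$ cancel, so $q(T)=\tO(n^{-2})$. Moreover $|T|\le\tau$, and $q'=-1+o(1)$ on $[-\tau,\tau]$. Hence the set of integration in $I_\pm$ agrees with the interval between $0$ and $T$, except within distance $\tO(n^{-(3+\delta)/2})$ of $T$. Therefore $I_\pm=T^2+\tO(n^{-2-\delta/2})$. With $T^2=y^2(1+2u_1+u_1^2+2u_2)+\tO(n^{-5/2})$, this reads
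\begin{equation}\label{poly}
I_\pm=y^2+l_2y^3+2\tilde v_1y^2z+c_2y^4+(4l_2\tilde v_1+\tilde v_2)y^3z+3\tilde v_1^2y^2z^2+\tO(n^{-2-\delta/2}).
\end{equation}

\emph{Step 3: four moments.}
The event $|z|>\tau/2$ has negligible probability by \eqref{hoef}, and $I_\pm$, $y$, $z$ are bounded. So we may take unrestricted expectations in \eqref{poly}. The sample mean $z$ has
\[
\E z=0,\qquad \E z^2=\sigma^2,\qquad \E z^3=\mu:=\rho_0v_0^3/m^2,\qquad \E z^4=3\sigma^4+O(n^{-3}).
\]
Thus, up to $O(n^{-5/2})$,
\begin{align*}
\E y^2&=\alpha^2+\sigma^2,&\E y^3&=\alpha^3+3\alpha\sigma^2+\mu,&\E y^2z&=2\alpha\sigma^2+\mu,\\
\E y^4&=\alpha^4+6\alpha^2\sigma^2+3\sigma^4,&\E y^3z&=3\alpha^2\sigma^2+3\sigma^4,&\E y^2z^2&=\alpha^2\sigma^2+3\sigma^4 .
\end{align*}
Inserting these in \eqref{poly} and adding \eqref{skew} gives $P_m(\alpha)$.
\end{proof}

\paragraph{Integration w.r.t.\ $K$}
For $\beta\in\{\check b,\hat b\}$ let
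\[
h_n(\beta)=\E\big[P_{n-K}\big(\tfrac{K\beta}{n-K}\big);\,K\le K_1\big].
\]
With $\xi=K/n$ we have $\alpha=\beta\xi/(1-\xi)$ and $m=n(1-\xi)$. On $\{K\le K_1\}$ the integrand is therefore, up to $O(n^{-5/2})$,
\[
\beta^2(\xi^2+2\xi^3+3\xi^4)+l_2\beta^3(\xi^3+3\xi^4)+c_2\beta^4\xi^4
+\frac{v_0^2(1+\xi+\xi^2)+c_1\beta(\xi+2\xi^2)+c_3\beta^2\xi^2}n+\frac{c_4}{n^2}.
\]
This polynomial is bounded, so by \eqref{chern} the restriction $K\le K_1$ may be dropped. Up to $O(n^{-5/2})$, the binomial moments are
\[
\E\xi=p,\qquad \E\xi^2=p^2+(p-p^2)/n,\qquad \E\xi^3=p^3+3p^2/n,\qquad \E\xi^4=p^4 .
\]
Substituting them, with $p=r/\sqrt n$, yields
\begin{equation}\label{hn}
n\,h_n(\beta)=\cR_n(\beta)+O(n^{-3/2}).
\end{equation}

\paragraph{Upper bound for all contaminations}
Let $\lambda_i=(\psi(X_i\di)-\check b)/(\hat b-\check b)\in[0,1]$ and $\bar\lambda=n^{-1}\sum_i\E\lambda_i$. Let $\lambda$ be the average of the $\lambda_i$ with $U_i=1$, and put $\lambda=\bar\lambda$ if $K=0$. Then $a(0)=\lambda\,k\hat b/m+(1-\lambda)\,k\check b/m$. Since $P_m''=2+o(1)$ on $[-kb/m,kb/m]$,
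\[
P_m(a(0))\le\lambda\,P_m(k\hat b/m)+(1-\lambda)\,P_m(k\check b/m).
\]
Given $K=k$, the contaminated indices form a uniformly distributed $k$-subset that is independent of $X\di$. Hence $\E[\lambda\mid K=k]=\bar\lambda$ for every $k$. By \eqref{freeze} and Lemma~\ref{key},
\begin{equation}\label{upper}
e_n\le\bar\lambda\,h_n(\hat b)+(1-\bar\lambda)\,h_n(\check b)+o(n^{-2}).
\end{equation}

\paragraph{Attainment}
Let $(P_n\di)$ be concentrated on the right. Given $U$ with $K=k\le K_1$, all contaminated observations exceed $\hat y_n+\tau'$ with probability $1-o(n^{-1})$. On that event,
\[
a(t)=k\hat b/m+O(n^{-1/2-\gamma})\qquad\text{for }|t|\le\tau'.
\]
Redefine $a(t)$ as $k\hat b/m$ for $|t|>\tau'$. By \eqref{tail} this changes $J^\circ[a]$ by at most $\tau^2n^{-k_2/2+o(1)}$, which is $o(n^{-2})$ as $k_2>2$. Now Lemma~\ref{key} applies, and by \eqref{freeze} the conditional clipped risk is at least $P_m(k\hat b/m)-o(n^{-2})$. This bound is $O(n^{-1})$, so discarding the exceptional event costs $o(n^{-2})$. Thus
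\begin{equation}\label{lower}
e_n\ge h_n(\hat b)-o(n^{-2}).
\end{equation}
Taking $|I|=1$ in Definition~\ref{conc} gives $1-\bar\lambda=o(n^{-1})$, so \eqref{upper} is the matching upper bound. The left side is the mirror image. With \eqref{clip} and \eqref{hn}, this proves the expansions in (b). Concentrated sequences exist on both sides, for instance Dirac measures far enough out. So \eqref{upper} also proves the first assertion of (a).

\paragraph{Decision between the two sides}
If $\hat b\ne-\check b$, the leading term $r^2\beta^2$ of $\cR_n(\beta)$ decides. If $\hat b=-\check b=b$, then
\begin{align*}
\cR_n(b)-\cR_n(-b)&=2pb\big[c_1(1+2p)+l_2b^2\big(r^2+3p(1+r^2)\big)\big]\\
&=2pb(1+2p)\Big[c_1+l_2b^2\Big(r^2+\frac{(r^2+3)p}{1+2p}\Big)\Big]\\
&=8pb(1+2p)\,v_0^2\,(\tilde v_1-\nu_n)+O(n^{-2}),
\end{align*}
because $p/(1+2p)=p-2p^2+O(p^3)$. This gives (c) and \eqref{mainres}.\qed

\subsection{Proof of Proposition~\ref{nec}}

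(a) Write $w=w_n(\bar k_n)$, and pass to a subsequence on which $n^2\Pr(K=\bar k_n)w^2\ge c>0$. Then $w\to\infty$. By Remark~\ref{rem}(a), $\hat b\ne-\check b$. We treat $\hat b>-\check b$; the other case is its mirror image.

For a sample with at most $\bar k_n$ nonzero entries and $t>0$, \eqref{psitail} gives $\sum_i\psi(x_i+t)\ge n(\hat b+\check b)-nCt^{-\delta}$. So $S_n^*$ is bounded below on these samples, and eventually $w$ is the supremum of $S_n^{**}$ over them. By monotonicity there is $x_n>\hat y_n+\tau'$ such that $S_n^{**}\ge w/2$ when $\bar k_n$ entries equal $x_n$ and the rest are $0$. Take $X_i\di=x_n$ for all $i$. Then $S_n^{**}\ge w/4$ on $\{K=\bar k_n,\,M\le w/4\}$. Here $M$ is independent of $K$. Also $\Pr(M\le w/4)\to1$, because $w$ outgrows every power of $n$. Neither \eqref{hn} nor \eqref{lower} used (B), so
\begin{equation}\label{extra}
n\E_{Q_n}(S_n^{**})^2\ge\cR_n(\hat b)-o(n^{-1})+\tfrac1{17}\,n\Pr(K=\bar k_n)\,w^2 .
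\end{equation}
The last term is at least $c/(17n)$, which contradicts \eqref{mainres}.

(b) For $s>0$ let $\psi(x)=A\,(\arctan(x-s)-\zeta)$, with $\zeta=\E\arctan(X-s)$ and $A>0$ chosen so that (bmi) holds. Gaussian convolutions of bounded functions are smooth, which gives (D). Splitting $\E(\psi(X-t)-\psi(-t))^2$ at $|X|=|t|/2$ gives $V(t)=O(t^{-2})$. As $\psi(X)$ has a density, (C) follows from the Riemann--Lebesgue lemma and \eqref{tv}.

As $s$ varies, $\varepsilon_0=\frac12+\zeta/\pi$ takes every value in $(0,\frac12)$. Choose $\varepsilon_0=\sum_j1/n_j$ with $n_1=4$ and $n_{j+1}=2^{n_j^2}$. For $n=n_j$ we then have $0<\theta_n\le2n\,2^{-n^2}$. If $\bar k_n$ entries tend to $+\infty$ and the rest are $0$, the estimator tends to the root $t$ of
\[
(n-\bar k_n)\,(\psi(-t)-\check b)=(\hat b-\check b)\,\theta_n .
\]
Since $\psi(-t)-\check b\sim A/t$, we get $w\ge c'2^{n^2}$ for some $c'>0$. On the other hand $\Pr(K=\bar k_n)\ge p^n$. So the right side of \eqref{extra} tends to infinity along $(n_j)$.\qed

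\section{Auxiliary Results}\label{auxsec}

\subsection{Two exponential bounds}

If $\bar Y$ is the mean of $m$ independent variables with values in $[-b,b]$, then by \cite[Thm.~2]{Ho63}
\begin{equation}\label{hoef}
\Pr\{\pm(\bar Y-\E\bar Y)\ge u\}\le\exp\{-mu^2/(2b^2)\},\qquad u\ge0 .
\end{equation}
Markov's inequality for $k_1^K$, whose mean is at most $\exp\{(k_1-1)r\sqrt n\}$, gives
\begin{equation}\label{chern}
\Pr(K>K_1)\le\exp\{-(k_1\log k_1+1-k_1)\,r\sqrt n\},
\end{equation}
which is negligible as $k_1>1$.

\subsection{A crude bound below the breakdown point}

\begin{Lem}\label{det}
Under {\rm(bmi)} and {\rm(Vb)}, $F$ has a finite absolute moment of order $2+\delta$, and
\[
w_n(k)\le C\,\big(n/(\varepsilon_0n-k)\big)^{1/\delta}\qquad\text{for }0\le k<\varepsilon_0n .
\]
If $\psi$ attains $\check b$ and $\hat b$, then $w_n(k)\le C$ for these $k$.
\end{Lem}

\begin{proof}
For independent $X,X'\sim F$ and $x<y$, monotonicity gives
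\[
V(t)^2=\tfrac12\E(\psi_t(X)-\psi_t(X'))^2\ge F(x)\,(1-F(y))\,\big(\psi(y-t)-\psi(x-t)\big)^2 .
\]
First take $x=t-c$ and $y=t+c$ with $\psi(c)>\psi(-c)$. This shows that the tails of $F$ are $O(|t|^{-2-2\delta})$. Next fix $x<y$ with $F(x)>0$ and $F(y)<1$. This shows $\psi(u+y-x)-\psi(u)=O(|u|^{-1-\delta})$. Summing these increments,
\begin{equation}\label{psitail}
\hat b-\psi(t)\le Ct^{-\delta},\qquad \psi(-t)-\check b\le Ct^{-\delta}\qquad(t>0).
\end{equation}
A sample with at most $k$ nonzero entries satisfies
\[
\sum_i\psi_t(x_i)\le k\hat b+(n-k)\psi(-t)\le n\,(\psi(-t)-\check b)-(\hat b-\check b)(\varepsilon_0n-k).
\]
We have $S_n^{**}\le t$ as soon as the right side is negative. This gives both bounds for $S_n^{**}$, and $-S_n^*$ is treated symmetrically.
\end{proof}

\subsection{Comparison of two standardized sums}

\begin{Lem}\label{comp}
Assume {\rm(bmi)}, {\rm(D)} and {\rm(C)}. For $n/2\le m\le n$, let $W_t$ be the standardized sum of $m$ independent copies of $\psi_t(X)$. Let $Z$ be independent of these and uniform on $(-\eta,\eta)$, with $\eta=n^{-3/2}$. Then, uniformly in $x\in\R$ and $|t|\le\tau$,
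\[
\Pr(W_t+Z>x)-\Pr(W_0+Z>x)=\frac{\rho_1t}{6\sqrt m}\,\varphi''(x)+\tO(n^{-1-\delta/2}).
\]
\end{Lem}

\begin{proof}
If $Y$ has a continuous distribution function and characteristic function $\chi$, then $\Pr(Y>x)=\frac12+\frac1{2\pi}\int e^{-isx}\chi(s)(is)^{-1}ds$, as a principal value at $0$ and $\infty$ \cite{GP51}. So, with $\chi_t$ the characteristic function of $W_t$, the left side equals
\begin{equation}\label{inv}
\frac1{2\pi}\int_\R e^{-isx}\,\frac{\chi_t(s)-\chi_0(s)}{is}\,\frac{\sin\eta s}{\eta s}\,ds .
\end{equation}
The standardized summands are uniformly bounded. By Taylor's formula there is $c>0$ such that for $|s|\le c\sqrt m$,
\begin{equation}\label{log}
\log\chi_t(s)=-\frac{s^2}2+\frac{\rho(t)(is)^3}{6\sqrt m}+\frac{\kappa(t)s^4}{24m}+O\Big(\frac{|s|^5}{m^{3/2}}\Big),
\qquad|\chi_t(s)|\le e^{-s^2/4}.
\end{equation}

\emph{The range $|s|>\log n$.}
By (C), $\limsup_{u\to\infty}|g_0(u)|<1$. Hence $|g_0(u)|<1$ for all $u\ne0$, since modulus one at $u$ would recur at every multiple of $u$. So $\sup_{|u|\ge c/b}|g_0(u)|<1$. Moreover
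\begin{equation}\label{tv}
\sup_u|g_t(u)-g_0(u)|\le\int|f(x+t)-f(x)|\,dx\to0\qquad(t\to0).
\end{equation}
As $V\le b$, there is thus $d<1$ with $|\chi_t(s)|=|g_t(s/(\sqrt m\,V(t)))|^m\le d^m$ for $|s|\ge c\sqrt m$. Together with \eqref{log}, this shows that $\sup_{|s|>\log n}|\chi_t(s)|$ is negligible. The other factors in \eqref{inv} are bounded by $1/(\eta s^2)$, so the contribution of this range is negligible.

\emph{The range $|s|\le\log n$.}
Subtract \eqref{log} at $0$ from \eqref{log} at $t$. By (D),
\[
\Delta:=\log\chi_t(s)-\log\chi_0(s)=\frac{\rho_1t\,(is)^3}{6\sqrt m}+|s|^3\,\tO(n^{-1-\delta/2}).
\]
In particular $\Delta=|s|^3\tO(n^{-1})$. Also $\chi_0(s)=e^{-s^2/2}(1+\tO(n^{-1/2}))$ and $\sin(\eta s)/(\eta s)=1+\tO(n^{-3})$. Since $\chi_t-\chi_0=\chi_0\,(e^\Delta-1)$, the integrand in \eqref{inv} is
\[
e^{-isx}e^{-s^2/2}\Big(\frac{\rho_1t\,(is)^2}{6\sqrt m}+\tO(n^{-1-\delta/2})\Big).
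\]
Extending the integral of the main term to $\R$ makes a negligible change, and $\frac1{2\pi}\int e^{-isx}(is)^2e^{-s^2/2}ds=\varphi''(x)$.
\end{proof}

\end{document}
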